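# Stanley's inequality for cogeneric monomial ideals, and how far it extends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okazaki and Yanagawa proved that $\operatorname{sdepth} S/I\ge\operatorname{depth} S/I$ when the monomial ideal $I$ is cogeneric in the original, strong sense. We prove, for every monomial ideal $I$ and for both $M=I$ and $M=S/I$, that
$$\operatorname{sdepth}M\ \ge\ \operatorname{depth}M-\max\{0,\,w(I)-4\}.$$
Here $w(I)$ counts the variables in which $I$ fails a weak "generic or cogeneric" condition. This settles the case of cogeneric ideals in the sense of Miller, Sturmfels and Yanagawa, which Okazaki and Yanagawa left open. We then show that a loss linear in $w(I)$ is unavoidable for both modules. This disproves Stanley's conjecture for ideals and Katthän's conjecture $\operatorname{sdepth}S/I\ge\operatorname{depth}S/I-1$. We also prove the size conjecture of Herzog, Popescu and Vladoiu, and disprove Herzog's conjecture $\operatorname{sdepth}I\ge\operatorname{sdepth}S/I$.

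## 1. Introduction

Let $S=K[x_1,\dots,x_n]$, where $K$ is any field. A *monomial module* is a quotient $M=I/J$ of monomial ideals $J\subseteq I$. We identify it with its set of monomials, written $I\setminus J$.

The *cone* with apex $u$ and set of directions $Z\subseteq\{x_1,\dots,x_n\}$ is the set of monomials in $uK[Z]$. Its dimension is $|Z|$. A *Stanley decomposition* of $M$ is a partition of $M$ into finitely many cones; one always exists. The *Stanley depth* $\operatorname{sdepth}M$ is the largest $s$ such that some Stanley decomposition uses only cones of dimension at least $s$. Put
$$\operatorname{gap}M=\operatorname{depth}M-\operatorname{sdepth}M .$$
The zero module has depth and Stanley depth $\infty$ and gap $-\infty$. *Stanley's inequality* [18] is the statement $\operatorname{gap}M\le0$.

### Previous results

Apel [1] proved Stanley's inequality for $I$ and $S/I$ when $I$ is generic, and for $S/I$ when $I$ is cogeneric and $S/I$ is Cohen–Macaulay.

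Okazaki and Yanagawa [13, Theorem 6.5] removed the Cohen–Macaulay hypothesis for *strongly cogeneric* ideals, those in which no two irreducible components share a minimal generator. They left open the wider class of cogeneric ideals defined by Miller, Sturmfels and Yanagawa [12]; see [13, Remark 6.3]. Their theorem does not treat the module $I$.

Popescu [14] proved the inequality for $S/I$ when $n\le5$. Duval, Goeckner, Klivans and Martin [4] found Cohen–Macaulay rings $S/I$ with gap $1$. To my knowledge, the following statements have remained open.

- Stanley's conjecture for ideals: $\operatorname{gap}I\le0$ (see [8, 9]).
- Katthän's conjecture: $\operatorname{gap}S/I\le1$ (see [8] and [4, §3.2]).
- Herzog's conjecture: $\operatorname{sdepth}I\ge\operatorname{sdepth}S/I$ [5, Conjecture 64]. Keller and Young [9] verified it for squarefree ideals with $n\le 7$.
- The conjecture $\operatorname{sdepth}S/I\ge\operatorname{size}I$ of Herzog, Popescu and Vladoiu [6]. Tang [19] proved it for squarefree ideals, and Seyed Fakhari [17] for a larger class. The analogue for $I$ is proved in [6, 16].

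### New results

Let $0\ne I\ne S$ be a monomial ideal with minimal generators $m_1,\dots,m_r$ and irredundant irreducible decomposition $I=Q_1\cap\dots\cap Q_s$.

**Definition.** A variable $x$ is *tame* for $I$ if, for each $a\ge1$, at least one of the following holds.

- **(G)** Whenever $m_i\ne m_j$ both have $x$-degree $a$, we have $\operatorname{lcm}(m_i,m_j)/x\in I$.
- **(C)** Whenever $Q_i\ne Q_j$ both have $x^a$ as a minimal generator, some $Q_l\subseteq Q_i+Q_j$ does not have $x^a$ as a minimal generator.

Let $w(I)$ be the number of variables that are not tame.

**Theorem A.** *For every monomial ideal $0\neq I\neq S$, and for both $M=I$ and $M=S/I$,*
$$\operatorname{sdepth}M\ge\operatorname{depth}M-\max\{0,w(I)-4\}.$$

In [12], $I$ is called *cogeneric* if, whenever $Q_i\neq Q_j$ share a minimal generator, some $Q_l\subseteq Q_i+Q_j$ shares no minimal generator with $Q_i+Q_j$. This implies (C) for all $x$ and $a$, so $w(I)=0$.

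**Corollary B.** *If $I$ is cogeneric in the sense of [12], then $\operatorname{sdepth}S/I\ge\operatorname{depth}S/I$ and $\operatorname{sdepth}I\ge\operatorname{depth}I$.*

Similarly, generic ideals in the sense of [12] satisfy (G) for all $x$ and $a$. So Theorem A contains all the results of Apel and Okazaki–Yanagawa quoted above. Tameness is much weaker than either genericity condition. The choice between (G) and (C) may vary with $x$ and $a$, and for squarefree ideals (G) is just the circuit elimination axiom for matroids.

I do not claim that the constant $4$ is optimal (compare [14]). The order of the correction term, however, is optimal.

**Theorem C.** *There is $\gamma>0$ such that, for all sufficiently large $n$, there are monomial ideals $I,J\subset S$ with*
$$\operatorname{gap}I\ge\gamma n\qquad\text{and}\qquad\operatorname{gap}S/J\ge\gamma n,$$
*where $S/J$ is a Cohen–Macaulay Stanley–Reisner ring.*

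Since $w(I)\le n$, Theorems A and C show that the largest gap among ideals with $w(I)\le w$ is $\Theta(w)$, for ideals and quotients alike. Theorem C refutes the first two conjectures above. It therefore also refutes Katthän's conjecture that the Betti poset determines $n-\operatorname{sdepth}$, which implies both [8].

The remaining two conjectures are settled as follows.

**Theorem D.** *Every monomial ideal $0\ne I\ne S$ satisfies $\operatorname{sdepth}S/I\ge\operatorname{size}I$.*

**Theorem E.** *The difference $\operatorname{sdepth}S/I-\operatorname{sdepth}I$ can be arbitrarily large.*

## 2. Proof of Theorem A

We slice along one variable at a time. This is a standard device; see for example [15].

Write $S=R[x]$. For a monomial ideal $I$, put $I_a=(I:x^a)\cap R$. The chain $I_0\subseteq I_1\subseteq\cdots$ stabilizes at an ideal $I_\infty$. Put $D_a=I_a/I_{a-1}$ for $a\ge1$. Invariants of these modules are taken over $R$.

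**Lemma 2.1.** *We have*
$$\operatorname{gap}I\le\max_{a\ge1}\{\operatorname{gap}I_0,\ \operatorname{gap}D_a\},\qquad \operatorname{gap}S/I\le\max_{a\ge1}\{\operatorname{gap}R/I_\infty,\ \operatorname{gap}D_a\}.$$

*Proof.* We may assume $0\ne I\ne S$. The variable $x$ is regular on $I$, and $I/xI\cong I_0\oplus\bigoplus_aD_a$ over $R$. Hence
$$\operatorname{depth}I=1+\min_a\{\operatorname{depth}I_0,\operatorname{depth}D_a\}.\tag{1}$$
The monomials of $I$ are partitioned by $I_0[x]$ and the sets $x^aD_a[x]$. So
$$\operatorname{sdepth}I\ge1+\min_a\{\operatorname{sdepth}I_0,\operatorname{sdepth}D_a\},$$
which proves the first claim.

Let $t=\operatorname{depth}S/I=\operatorname{depth}I-1$. By (1), $\operatorname{depth}D_a\ge t$. Inverting $x$ shows that $\operatorname{pd}_RR/I_\infty\le\operatorname{pd}_SS/I$, so $\operatorname{depth}R/I_\infty\ge t-1$.

A monomial $ux^c$ with $u\in R$ lies outside $I$ exactly when $u\notin I_\infty$, or $u\in D_a$ for some $a>c$. Therefore
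$$\operatorname{sdepth}S/I\ge\min_a\{1+\operatorname{sdepth}R/I_\infty,\ \operatorname{sdepth}D_a\},$$
which proves the second claim. ∎

The next lemma starts the induction. Its three-variable case appears in [15].

**Lemma 2.2.** *A monomial module $M$ in $n$ variables has $\operatorname{gap}M\le\max\{0,n-3\}$.*

*Proof.* Modules of depth $0$ have gap at most $0$. It therefore suffices to prove two facts.

*If $\operatorname{depth}M\ge1$, then $\operatorname{sdepth}M\ge1$.* Let $M^j$ be the submodule of elements killed by a power of $(x_1,\dots,x_j)$. Then $M=M^0\supseteq\dots\supseteq M^n=0$, and $x_j$ is regular on the monomial module $N_j=M^{j-1}/M^j$. Adjoin the direction $x_j$ to every cone in a Stanley decomposition of $N_j/x_jN_j$. This partitions each $N_j$, and hence $M$, into cones of positive dimension.

*If $\operatorname{depth}M\ge n-1$, then $\operatorname{gap}M\le0$.* A nonzero free monomial module is a single cone. Otherwise take a minimal multigraded resolution $0\to F_1\to F_0\to M\to0$. Let the monomials $u_1,\dots,u_p$ and $v_1,\dots,v_q$ be the degrees of the bases of $F_0$ and $F_1$. Some maximal minor of the map is nonzero, so after renumbering, $u_j$ divides $v_j$ for all $j\le q$.

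The multigraded Hilbert function of $M$ is then the sum of the indicator functions of the sets $(u_j)\setminus(v_j)$ for $j\le q$ and $(u_j)$ for $j>q$. It is also the indicator function of $M$, so these sets partition $M$. Passing from $u_j$ to $v_j$ by multiplying by one variable at a time partitions $(u_j)\setminus(v_j)$ into cones of dimension $n-1$. ∎

Call an ideal *pure* if it is generated by positive powers of variables; the zero ideal is allowed. Say that $I$ *splits along $x$* if, for each $a\ge1$, the set $D_a$ is one of the following:

1. a finite disjoint union of sets $(m)\setminus I_{a-1}$, with $m\in R$ a monomial;
2. a finite disjoint union of sets $I_a\setminus P$, with $P\subset R$ pure.

In either case the partition is a direct sum decomposition of the $R$-module $D_a$. In case 1, each part is closed under taking multiples within $D_a$. In case 2, each part is closed under taking divisors within $D_a$. Being the complement of the other parts, it is also closed under taking multiples.

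**Lemma 2.3.** *If $x$ is tame for $I$, then $I$ splits along $x$.*

*Proof.* Fix $a\ge 1$. Suppose (G) holds, and write the generators of $x$-degree $a$ as $x^am_i'$. The sets $(m_i')\setminus I_{a-1}$ have union $D_a$. They are disjoint, because (G) says that $\operatorname{lcm}(m_i',m_j')\in I_{a-1}$ for $i\neq j$.

Suppose (C) holds. Write $Q_i=(x^{a_i})+P_iS$ with $P_i\subset R$ pure. If $Q_i$ contains no power of $x$, set $a_i=\infty$ and $x^\infty=0$. Then
$$I_a=\bigcap_{a_i>a}P_i,\qquad D_a=\bigcup_{a_i=a}(I_a\setminus P_i).$$
If $i\ne j$ and $a_i=a_j=a$, the component $Q_l$ supplied by (C) has $a_l>a$. Thus $I_a\subseteq P_l\subseteq P_i+P_j$, so the union is disjoint. ∎

A *minor* of $I$ is an ideal $(I:u)\cap K[Y]$ of $K[Y]$, where $u\in S$ is a monomial and $Y$ is a set of variables.

**Lemma 2.4.** *If $I$ splits along $x\in Y$, then so does $J=(I:u)\cap K[Y]$.*

*Proof.* Write $u=x^cu'$ with $u'\in R$. On monomials in the variables $Y\setminus\{x\}$, consider the map $v\mapsto u'v$. The preimage of $I_{a+c}$ is $J_a$. The preimage of a principal ideal is principal or empty. The preimage of a pure ideal is pure or the unit ideal. So the given partition of $I_{a+c}\setminus I_{a+c-1}$ pulls back to a partition of $J_a\setminus J_{a-1}$ of the same type, after discarding empty parts. ∎

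*Proof of Theorem A.* Fix $e\ge4$. By Lemma 2.3, it suffices to prove the following by induction on $n$: if a monomial ideal $I$ splits along all but at most $e$ variables, then $I$ and $S/I$ have gap at most $e-4$.

The case $n=0$ is trivial. For $1\le n\le e$, apply Lemma 2.1 along any variable, and then Lemma 2.2 in $n-1$ variables.

Let $n>e$, and choose a variable $x$ along which $I$ splits. By Lemma 2.4, the induction hypothesis applies to every minor of $I$ in fewer variables. In particular, $I_0$ and $R/I_\infty$ have gap at most $e-4$.

The depth of a finite direct sum is the minimum of the depths of its summands. So its gap is at most the maximum of their gaps. By Lemma 2.1, it remains to bound the gap of each summand of each $D_a$.

A summand $(m)\setminus I_{a-1}$ is a degree shift of $R/(I_{a-1}:m)$. This is the quotient by a minor of $I$, so its gap is at most $e-4$.

Consider a summand $N=I_a\setminus P$. Let $Z$ be the set of variables occurring in the generators of $P$, and let $Y$ consist of the other variables of $R$. Then
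$$N=\bigoplus_u u\cdot\big((I:x^au)\cap K[Y]\big)$$
as a $K[Y]$-module, where $u$ runs over the finitely many monomials of $K[Z]$ outside $P$. Since $N$ is finite over $K[Y]$, its depths over $R$ and over $K[Y]$ agree. Each summand is a shifted minor of $I$, and so has gap at most $e-4$ over $K[Y]$. Their Stanley decompositions combine to one of $N$. Hence $\operatorname{gap}N\le e-4$. ∎

## 3. Proof of Theorem D

Let $\mathfrak p$ be the sum of the associated primes of $S/I$, and let $v$ be the least number of them whose sum is $\mathfrak p$. By definition, $\operatorname{size}I=n-\operatorname{ht}\mathfrak p+v-1$. Lyubeznik [11] proved that $\operatorname{depth}S/I\ge\operatorname{size}I$.

Deformations of the generators have been applied to Stanley depth in [7]. We deform the irreducible components instead, which preserves the size.

Let $I=Q_1\cap\dots\cap Q_s$ be the irredundant irreducible decomposition. Form $\widetilde Q_i$ by replacing each minimal generator $x_j^a$ of $Q_i$ with $x_j^{sa-i+1}$, and put $\widetilde I=\bigcap_i\widetilde Q_i$. For every monomial $u$,
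$$u\in Q_i\iff u^s\in\widetilde Q_i .$$
So the new decomposition is irredundant, and $\operatorname{size}\widetilde I=\operatorname{size}I$. Exponents in different components are distinct modulo $s$, so $\widetilde I$ is strongly cogeneric.

Under $u\mapsto u^s$, the preimage of a cone is empty or a cone with the same directions. Thus Stanley decompositions of $S/\widetilde I$ pull back to $S/I$. By Corollary B (here [13] already suffices),
$$\operatorname{sdepth}S/I\ge\operatorname{sdepth}S/\widetilde I\ge\operatorname{depth}S/\widetilde I\ge\operatorname{size}I.\qquad∎$$

## 4. Upper bounds that survive tensor products

Katthän [8] suggested amplifying a gap by tensor products. He noted the obstacle that Stanley depth is only superadditive. We get around this with an upper bound that behaves well under products.

From now on, $\lambda=11$. A *certificate* for a monomial module $M$ consists of a nonempty finite set $\Phi\subseteq M$ and a finitely supported weight $\omega\ge0$ on the monomials of $M$ such that
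$$\omega(\tau)\ge\lambda^{\dim\tau}\,|\Phi\cap\tau|\qquad\text{for every cone }\tau\subseteq M.\tag{2}$$
Here $\omega(\tau)$ is the total weight of $\tau$. The *value* of the certificate is $\omega(M)/|\Phi|$.

**Lemma 4.1.** *Let $M$ have a certificate of value $\theta$.*

1. *We have $\operatorname{sdepth}M\le\log_\lambda\theta$.*
2. *If $M'$, in disjoint variables, has a certificate of value $\theta'$, then $M\otimes_KM'$ has one of value $\theta\theta'$.*
3. *For all $k\ge1$ and $q\ge0$,*
$$\operatorname{gap}\big(M^{\otimes k}\otimes K[z_1,\dots,z_q]\big)\ge k(\operatorname{depth}M-\log_\lambda\theta).$$

*Proof.* For 1, sum (2) over an optimal Stanley decomposition.

For 2, take $\Phi\times\Phi'$ and the product weight. Every cone in $M\otimes M'$ is the product of a cone in $M$ and a cone in $M'$, so the inequalities (2) multiply.

For 3, note that $K[z]$ has the certificate $\Phi=\{1\}$, $\omega(1)=\lambda$, and that depth is additive under tensor products. Now apply 1 and 2. ∎

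Let $\Gamma\subsetneq\Delta$ be simplicial complexes on a finite set $V$, and put $\Psi=\Delta\setminus\Gamma$. Write $K[\Psi]$ for the monomial module of monomials with support in $\Psi$. Write $x_F=\prod_{v\in F}x_v$.

We borrow a notion from communication complexity [10]. A nonempty family $\mathcal F\subseteq\Psi$ is a *fooling set* if no Boolean interval $[E,G]\subseteq\Psi$ contains two members of $\mathcal F$. Put
$$\theta(\Psi,\mathcal F)=\frac1{|\mathcal F|}\sum_{F\in\Psi}\lambda^{|F|}.$$

**Example 4.2.** Take the following complexes from [4, Remark 3.6]:
$$\Delta=\langle1589,\,1489,\,1458,\,1457,\,4578\rangle,\qquad\Gamma=\langle489,\,589,\,578,\,157\rangle.$$
The listed orders are shellings. So the exact sequence $0\to K[\Psi]\to K[\Delta]\to K[\Gamma]\to0$ shows that $K[\Psi]$ is Cohen–Macaulay of dimension $4$. The family $\Psi$ consists of

- the five edges $14,18,19,45,47$;
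- the ten triangles $145,147,148,149,158,159,189,457,458,478$;
- the five facets of $\Delta$.

Our key observation is that
$$\mathcal F=\{18,\ 45,\ 159,\ 149,\ 147,\ 478\}$$
is a fooling set, although $\Psi$ has only five facets. An interval containing two sets contains their intersection and their union. The only pairs in $\mathcal F$ whose intersection lies in $\Psi$ are $\{159,149\}$, $\{149,147\}$ and $\{147,478\}$. Their unions $1459$, $1479$ and $1478$ are not in $\Delta$. We obtain
$$\theta(\Psi,\mathcal F)=\frac{5\lambda^2+10\lambda^3+5\lambda^4}{6}=\frac{120}{121}\,\lambda^4<\lambda^4.$$

## 5. Proofs of Theorems C and E

We must pass from the module $K[\Psi]$ to a ring and to an ideal. The idea of gluing many copies along a small common part comes from [4, Theorem 3.1]. That theorem requires an induced subcomplex and does not apply to Example 4.2. The next lemma removes this restriction.

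**Lemma 5.1.** *Let $\Lambda$ be a simplicial complex on $V$, and let $\delta>0$. There are a finite set $W$ and a nonempty finite family of injections $\phi_c:V\to W$, $c\in C$, with the following properties.*

1. *If $\phi_c(F)\subseteq\phi_{c'}(F')$, then $F\subseteq F'$. If in addition $F\notin\Lambda$, then $c=c'$.*
2. *There are at most $\delta|C|$ distinct sets $\phi_c(F)$ with $F\in\Lambda$ and $c\in C$.*

*Proof.* Choose a positive integer $N\ge|\Lambda|/\delta$, and let $C=\{1,\dots,N\}^\Lambda$. Define
$$\phi_c(v)=\big(v,\ (c_A)_{A\in\Lambda,\ v\notin A}\big),$$
and let $W$ be the union of the images.

If $\phi_c(F)\subseteq\phi_{c'}(F')$, then $F\subseteq F'$ and $\phi_c(v)=\phi_{c'}(v)$ for all $v\in F$. If $F\notin\Lambda$, then every $A\in\Lambda$ omits some $v\in F$, so $c_A=c'_A$. This proves 1.

If $F\in\Lambda$, then $\phi_c(F)$ does not depend on the coordinate $c_F$. It therefore takes at most $|C|/N$ values, which proves 2. ∎

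**Proposition 5.2.** *There is a Cohen–Macaulay Stanley–Reisner ring of dimension $4$ with a certificate of value less than $\lambda^4$.*

*Proof.* Use Example 4.2, and apply Lemma 5.1 with $\Lambda=\Gamma$ and $\delta<1/121$. Put $\widetilde\Gamma=\bigcup_c\phi_c(\Gamma)$ and $\widetilde\Psi=\bigcup_c\phi_c(\Psi)$. Let $Y$ be a set of four new vertices, and define the simplicial complexes
$$\Sigma_0=\{A\cup B:\ A\in\widetilde\Gamma,\ B\subseteq Y,\ |A\cup B|\le4\},\qquad\Sigma=\Sigma_0\cup\widetilde\Psi .$$

The ring $K[\widetilde\Gamma][Y]$ has depth at least $4$. By the skeleton criterion for depth [3, Exercise 5.1.23], $K[\Sigma_0]$ is Cohen–Macaulay of dimension $4$.

By Lemma 5.1, the families $\phi_c(\Psi)$ are disjoint from one another and from $\Sigma_0$. Moreover, every face of $\Sigma$ containing a member of $\phi_c(\Psi)$ lies in $\phi_c(\Psi)$. So there is an exact sequence
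$$0\to\bigoplus_{c\in C}K[\phi_c(\Psi)]\to K[\Sigma]\to K[\Sigma_0]\to0,$$
and $K[\Sigma]$ is Cohen–Macaulay of dimension $4$.

Let $\Phi=\{x_{\phi_c(F)}:c\in C,\ F\in\mathcal F\}$. Give $x_G$ weight $\lambda^{|G|}$ if $G\in\widetilde\Psi$, and weight $6\lambda^4$ if $G\in\widetilde\Gamma$. All other weights are zero.

Let $\tau\subseteq K[\Sigma]$ be a cone meeting $\Phi$. Its apex is squarefree, and the supports of its squarefree monomials form an interval $[E,G]$ with $\dim\tau\le|G|\le4$. We have $G\in\phi_c(\Psi)$ for a unique $c$. All members of $\Phi\cap\tau$ come from this copy, so there are at most six of them.

If $E\in\widetilde\Gamma$, the weight of $x_E$ gives (2). Otherwise $[E,G]\subseteq\phi_c(\Psi)$, so $|\Phi\cap\tau|=1$ and the weight of $x_G$ gives (2).

Since $|\Phi|=6|C|$ and $|\widetilde\Gamma|\le\delta|C|$, the value is at most $\theta(\Psi,\mathcal F)+\delta\lambda^4<\lambda^4$. ∎

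For ideals we glue in the Alexander dual way. We then add many new variables, so that only the copies of $\Psi$ affect the depth.

**Proposition 5.3.** *Let $\Psi=\Delta\setminus\Gamma$ have a fooling set $\mathcal F$, and let $\varepsilon>0$. There are a polynomial ring $T$, a monomial ideal $L\subset T$ and an integer $h\ge0$ such that:*

- *(a) $\operatorname{depth}L\ge h+1+\operatorname{depth}K[\Psi]$;*
- *(b) $L$ has a certificate of value at most $\lambda^{h+1}(\theta(\Psi,\mathcal F)+\varepsilon)$;*
- *(c) $\operatorname{sdepth}T/L\ge h+\min\{\operatorname{sdepth}K[\Delta],\ 1+\operatorname{sdepth}K[\Gamma]\}$.*

*Proof.* **Construction.** Apply Lemma 5.1 to the complex $\Lambda=\{V\setminus F:F\subseteq V,\ F\notin\Delta\}$, with $\delta=\varepsilon/(2\lambda^{|V|})$. Put $h=|W|-|V|$ and
$$\iota_c(F)=W\setminus\phi_c(V\setminus F).$$
The map $\iota_c$ is an order isomorphism from the subsets of $V$ onto the subsets of $W$ containing $W\setminus\phi_c(V)$. It satisfies $|\iota_c(F)|=|F|+h$. By Lemma 5.1,
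$$\iota_{c'}(F')\subseteq\iota_c(F)\ \text{ implies }F'\subseteq F,\text{ and also implies }c'=c\text{ if }F\in\Delta.\tag{3}$$
In particular, the set $\iota_c(F)$ determines $F$.

Define two upward closed families of subsets of $W$:
$$U=\{\iota_c(F):c\in C,\ F\notin\Gamma\},\qquad U'=\{\iota_c(F):c\in C,\ F\notin\Delta\}.$$
Then $U'\subseteq U$ and $|U'|\le\delta|C|$. By (3), $\Omega=U\setminus U'$ is the disjoint union of the families $\iota_c(\Psi)$, and sets in different families are incomparable.

Let $A$ and $A'$ be the ideals of $K[x_v:v\in W]$ spanned by the monomials with support in $U$ and $U'$, respectively. Put $p=|W|+2$ and
$$T=K[x_v:v\in W][y_1,\dots,y_p],\qquad\mathfrak n=(y_1,\dots,y_p),\qquad L=A'T+A\,\mathfrak n^d.$$
The integer $d\ge1$ will be chosen large.

**(a)** Let $t=\operatorname{depth}K[\Psi]$. The module $A/A'$ is a direct sum indexed by $C$. Up to a degree shift and a renaming of variables, each summand is $K[\Psi]$ tensored with a polynomial ring in $h$ variables. Hence
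$$AT/L\cong(A/A')\otimes_KK[y]/\mathfrak n^d$$
has depth $t+h$. Also $\operatorname{depth}AT\ge p>t+h$. The depth lemma gives $\operatorname{depth}L\ge t+h+1$.

**(b)** Let $B=\{b\in\mathbb N^p:|b|=d\}$. Let $B'$ be the set of vectors in $\{0,\dots,d\}^p$ with at least two entries equal to $d$. Put
$$\Phi=\{x_{\iota_c(F)}\,y^b:\ c\in C,\ F\in\mathcal F,\ b\in B\}.$$
Define a weight on $L$, zero on all monomials not listed, by
$$\omega(x_Gy^b)=\begin{cases}\lambda^{|G|+1}&\text{if }G\in\Omega,\ b\in B,\\ |\mathcal F|\,\lambda^{|W|+1}&\text{if }G\in U',\ b\in B,\\ |\mathcal F|\,\lambda^{|W|+p}&\text{if }G\in\Omega,\ b\in B'.\end{cases}$$

Let $\tau\subseteq L$ be a cone containing $x_{\iota_c(F)}y^b\in\Phi$. Its apex divides this monomial, so it has the form $x_Ey^{b'}$ with $E\subseteq\iota_c(F)$ and $b'\le b$. Since $U'$ is upward closed and $\iota_c(F)\notin U'$, we have $E\notin U'$. The apex lies in $L$, so $E\in\Omega$ and $|b'|\ge d$. Thus $b'=b$, and $E\in\iota_c(\Psi)$ by (3).

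The apex therefore determines both $b$ and $c$, and so $|\Phi\cap\tau|\le|\mathcal F|$. Let $G$ be the union of $E$ with the set of $v$ such that $x_v$ is a direction of $\tau$. We check (2) in three cases.

- *The cone has at least two $y$-directions.* Raising two of those exponents to $d$ gives a monomial $x_Ey^{b''}\in\tau$ with $b''\in B'$. Its weight gives (2), since $\dim\tau\le|W|+p$.
- *It has at most one $y$-direction, and $G\in U'$.* Then $\dim\tau\le|W|+1$, and the weight of $x_Gy^b\in\tau$ gives (2).
- *It has at most one $y$-direction, and $G\notin U'$.* Then $[E,G]\subseteq\iota_c(\Psi)$, so $|\Phi\cap\tau|=1$. Since $\dim\tau\le|G|+1$, the weight of $x_Gy^b\in\tau$ gives (2).

So $(\Phi,\omega)$ is a certificate. As $|\Phi|=|C||\mathcal F||B|$, its value is at most
$$\lambda^{h+1}\theta(\Psi,\mathcal F)+\lambda^{h+1}\,\delta\lambda^{|V|}+|\Psi|\,\lambda^{|W|+p}\,\frac{|B'|}{|B|}.$$
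The middle term equals $\lambda^{h+1}\varepsilon/2$. The last term tends to zero as $d\to\infty$, because
$$|B'|\le\binom p2(d+1)^{p-2},\qquad |B|=\binom{d+p-1}{p-1}.$$
So (b) holds for large $d$.

**(c)** Sort the monomials outside $L$ by their support $G$ in the $x$-variables. If $G$ is not of the form $\iota_c(F)$, then all monomials with $x$-support $G$ lie outside $L$. They form a single cone, of dimension at least $p>h+|V|$.

If $G=\iota_c(F)$ with $F\notin\Delta$, there are no such monomials. If $F\in\Delta$, then $c$ is unique by (3). For each $c$, the remaining monomials outside $L$ form two disjoint product sets:

- those with $x$-support in $\iota_c(\Delta)$ and $y$-part outside $\mathfrak n^d$;
- those with $x$-support in $\iota_c(\Gamma)$ and $y$-part in $\mathfrak n^d$.

The first set has a finite partition into cones of dimension at least $h+\operatorname{sdepth}K[\Delta]$. The second has one with dimensions at least $h+\operatorname{sdepth}K[\Gamma]+1$, since $\mathfrak n^d\subset K[y]$ has positive Stanley depth. ∎

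*Proof of Theorem C.* Apply Proposition 5.3 to Example 4.2, with $\varepsilon<\lambda^4/121$. This gives an ideal of depth at least $h+5$ with a certificate of value less than $\lambda^{h+5}$.

Let $M$ be either this ideal or the ring of Proposition 5.2, and let $n_0$ be its number of variables. In both cases $M$ has a certificate of value $\theta$ with
$$\eta=\operatorname{depth}M-\log_\lambda\theta>0.$$
For $n\ge n_0$, write $n=kn_0+q$ with $0\le q<n_0$. By Lemma 4.1, the module $M^{\otimes k}\otimes K[z_1,\dots,z_q]$ has gap at least $k\eta\ge\eta n/(2n_0)$. In the first case it is a monomial ideal in $n$ variables. In the second it is a Cohen–Macaulay Stanley–Reisner ring in $n$ variables. ∎

*Proof of Theorem E.* Let $r\ge1$ and $V=X\sqcup Z$, with $|X|=2r$ and $|Z|=4r$. Put
$$\Gamma=\{F\subseteq V:|F\cap X|<r\},\qquad\Delta=\Gamma\cup2^X .$$
Then $\Psi=\{F\subseteq X:|F|\ge r\}$. The $r$-element subsets of $X$ form a fooling set $\mathcal F$, and
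$$\theta(\Psi,\mathcal F)<12^{2r}\Big/\binom{2r}{r}\le72^r.$$

We have $\operatorname{sdepth}K[\Gamma]\ge4r$, since $K[\Gamma]$ is a polynomial extension in the variables $Z$.

The monomials of $K[\Delta]$ fall into two classes. One is the cone $K[X]$, of dimension $2r$. The other consists of the products $uv$, where $u\in K[X]$ has support of size less than $r$ and $v$ lies in the maximal ideal of $K[Z]$. The maximal ideal in $m$ variables has Stanley depth $\lceil m/2\rceil$ [2]. Hence $\operatorname{sdepth}K[\Delta]\ge2r$.

Proposition 5.3 with small $\varepsilon$, together with Lemma 4.1, now gives
$$\operatorname{sdepth}T/L\ge h+2r,\qquad\operatorname{sdepth}L\le h+1+r\log_{11}72.$$
Since $72^5<11^9$, it follows that $\operatorname{sdepth}T/L-\operatorname{sdepth}L>r/5-1$. ∎
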